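\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CMFI}{\mathcal{MFI}}
\newcommand{\CMFB}{\mathcal{MFB}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\Pf}{\mathsf{Pf}}
\newcommand{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
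\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\Coker}{\mathsf{Coker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Derived categories of Fano threefolds and flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov found equivalences between the nontrivial components of the derived categories of Fano threefolds of index $2$ and degree $d$ and of index $1$ and degree $4d+2$, for $d=3,4,5$. He conjectured that they are accompanied by birational maps of $\PP^1$-bundles and by an isomorphism of moduli spaces. We show that two such threefolds have equivalent components if and only if suitable $\PP^1$-bundles over them differ by a flop, and that the flop induces an equivalence. The isomorphism of moduli spaces holds on the dense open subsets of globally generated bundles. On the whole moduli spaces the conjecture is true only for $d=3$.
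\end{abstract}

\maketitle

\section{Introduction}

Smooth Fano threefolds with Picard number $1$ form $17$ deformation families. Among them are the threefolds $Y_d$ of index $2$ and degree $1\le d\le 5$, and the threefolds $X_{4d+2}$ of index $1$ and degree $4d+2$. Removing an exceptional pair of vector bundles from their derived categories one obtains categories $\CB_Y$ and $\CA_X$. The main theorem of Kuznetsov's paper \cite{K2} says that for $d=3,4,5$ these categories are equivalent along a correspondence which dominates both moduli spaces.

The remaining degrees are now understood. For $d=2$ the categories are never equivalent, by Zhang \cite{Z} and Bayer--Perry \cite{BP}, and for $d=1$ their Hochschild homology differs. Kuznetsov and Shinder \cite{KS} showed that for $d\ge2$ the categories are deformation equivalent, and found a substitute for $d=1$.

The proof in \cite{K2} treats each degree separately. For $d=4$ and $d=5$ the two categories are computed independently, and the answers are compared. Only for $d=3$ does the equivalence come from geometry: there is a flop between $\PP^1$-bundles over $Y_3$ and $X_{14}$, see \cite{K1}. Kuznetsov conjectured a similar picture in every degree. It should consist of an isomorphism between two moduli spaces of threefolds with a rank $2$ bundle, and of birational maps between the projectivizations. As far as we know, this stronger form of the theorem has been open for $d=4,5$.

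In this paper we settle the conjecture. For $d=3,4,5$ we construct the isomorphism on the open subsets of globally generated bundles, and prove that these subsets are dense. The corresponding projectivizations are two small resolutions of one quartic fourfold. We show that the flop between them induces an equivalence $\CB_Y\cong\CA_X$, by an argument which is the same in all three degrees and uses no description of the categories. Every pair $(Y,X)$ with $\CB_Y\cong\CA_X$ arises in this way. Finally, we show that global generation is necessary, and that for $d=4,5$ no choice of Chern classes makes the conjecture true on the whole moduli spaces. The precise statements are Theorems~\ref{main} and~\ref{negative}.

Our model is the case $d=3$ in \cite{K1}. The globally generated bundles that occur here were classified and constructed by Fukuoka, Hara and Ishikawa \cite{FHI1,FHI2,FHI3}, and we use their existence results. A hyperplane section of our flop is a Sarkisov link of threefolds. Such links were classified numerically in \cite{CM}, and we identify ours by the method of Takeuchi \cite{T}.

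\section{Vector bundles on Fano threefolds}

We work over $\C$. A Fano threefold $V$ is always smooth with $\Pic V=\ZZ H$, where $H$ is ample. We refer to \cite{IP} for the classification. It implies that $-K_V\cdot H^2\le 22$, and that $-K_V\cdot H^2\le10$ if the index is at least $2$. Unless stated otherwise,
$$
d\in\{3,4,5\},\qquad n=2d-1,
$$
and $Y$ and $X$ are threefolds of type $Y_d$ and $X_{4d+2}$. We identify $c_2$ with the integer $c_2\cdot H$. Stability means slope stability.

\begin{theorem}[\cite{Mu2}, see {\cite[Appendix B]{KPS}} and \cite{BKM}]\label{mukai}
On $X$ there is a unique stable bundle $\CU$ of rank $2$ with $c_1=-H$ and $c_2=d+2$. The pair $(\CU,\CO_X)$ is exceptional and $\CU^*$ is globally generated.
\end{theorem}

The categories $\CB_Y$ and $\CA_X$ are defined by the semiorthogonal decompositions
$$
\D^b(Y)=\langle\CB_Y,\CO_Y,\CO_Y(1)\rangle,\qquad \D^b(X)=\langle\CA_X,\CU,\CO_X\rangle .
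$$

\begin{theorem}[\cite{CG,IP,BMMS,BO}]\label{jac}
Let $V$ be $Y$ or $X$. For $d=3,4$ the intermediate Jacobian $J(V)$ is an indecomposable principally polarized abelian variety, of dimension $5$ and $2$ respectively, and for $d=5$ it is zero. For $d=3$ the threefold $V$ is not rational. The category $\CB_Y$ determines $Y$ among the threefolds of type $Y_d$.
\end{theorem}

The last claim is the main result of \cite{BMMS} for $d=3$. For $d=4$ the category is the derived category of a curve of genus $2$ which determines $Y$, and for $d=5$ there is only one $Y$.

An {\sf instanton of charge $k$} on $Y$ is a stable bundle $E$ of rank $2$ with $c_1=0$, $c_2=k$ and $H^1(E(-1))=0$. By \cite[Lemma 3.1]{K3} it satisfies
\begin{equation}\label{inst}
H^1(E(-1-m))=H^2(E(m-1))=0\qquad\text{for } m\ge0 .
\end{equation}
Let $\CMFI_d(k)$ be the moduli stack of such pairs $(Y,E)$. Let $\CMFB_{4d+2}(t)$ be the moduli stack of pairs $(X,F)$, where $F$ is a stable bundle of rank $2$ with $c_1=-H$ and $c_2=d+2+t$. We discard the scalar automorphisms of the bundles, so a family of pairs means the family of their projectivizations. To treat both types together we write
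$$
(V,\CG)=(Y,E(1))\qquad\text{or}\qquad (V,\CG)=(X,F^*),
$$
so that $c_1(\CG)=-K_V$. We call a pair {\sf generated} if $\CG$ is globally generated.

Pairs can be produced by the Serre construction. If $C\subset V$ is a connected nodal curve with $\omega_C\cong\CO_C$, there is a unique nonsplit extension
\begin{equation}\label{serre}
0\to\CO_V\to\CG\to I_C(-K_V)\to0 .
\end{equation}
Here $\CG$ is a vector bundle with $c_2=\deg C$ and $H^1(\CG^*)=H^1(I_C)=0$. If $V=X$ then $\CG$ is stable. If $V=Y$ and $C$ lies in no hyperplane, then $\CG(-1)$ is an instanton of charge $\deg C-d$.

\begin{theorem}[\cite{B,FHI1,FHI2,FHI3}]\label{exist}
For $2\le k\le d-1$ every $Y$ carries an instanton $E$ of charge $k$ with $E(1)$ globally generated. Every $X$ carries a globally generated bundle of rank $2$ with $c_1=H$ and $c_2=n$.
\end{theorem}

The second bundle is stable, since otherwise it would have a quotient $\CO_X$ and $c_2$ would vanish.

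We will also use the following result on flops.

\begin{theorem}[\cite{Ko,VdB,BB}]\label{flop}
Let $P$ be a smooth projective variety and $\phi:P\to M$ a small contraction of relative Picard number $1$ with fibers of dimension at most $1$. Assume that $M$ has canonical hypersurface singularities of multiplicity $2$. Then the flop $\psi:P^+\to M$ exists. Analytically locally on $M$ it is the composition of $\phi$ with an involution of $M$, so $P^+$ is smooth. The Fourier--Mukai functor $\Theta:\D^b(P)\to\D^b(P^+)$ with kernel $\CO_{P\times_MP^+}$ is an equivalence.
\end{theorem}

\section{Relation of projective bundles}

For a pair $(V,\CG)$ let $p:P=\PP_V(\CG^*)\to V$ be the projectivization, and $\zeta$ the divisor class with $p_*\CO(\zeta)=\CG$. Thus $P=\PP_Y(E)$ or $P=\PP_X(F)$. In terms of the Chern classes of $\CG$ we have
\begin{equation}\label{numbers}
K_P=-2\zeta,\qquad \zeta^4=c_1^3-2c_1c_2,\qquad \zeta^3H=(c_1^2-c_2)H,\qquad \zeta^2H^2=c_1H^2 .
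\end{equation}

\begin{definition}
Pairs $(Y,E)$ and $(X,F)$ are {\sf related} if there are an isomorphism $H^0(Y,E(1))\cong H^0(X,F^*)$ and a birational map $\PP_X(F)\dashrightarrow\PP_Y(E)$ which identify the rational maps given by the two linear systems $|\zeta|$.
\end{definition}

\begin{conjecture}[{\cite[Conjecture 4.12]{K2}}]\label{conj}
Let $1\le d\le5$. For some $k,t\ge0$ with $2k-t=d+1$ there is an isomorphism $\xi:\CMFI_d(k)\to\CMFB_{4d+2}(t)$ such that every pair $(Y,E)$ is related to $(X,F)=\xi(Y,E)$ and $\CB_Y\cong\CA_X$. The resulting correspondence between the threefolds dominates both of their moduli spaces.
\end{conjecture}

The values $(k,t)=(4,2)$ were suggested in \cite{K2} for $d=5$. Our main result is the following.

\begin{theorem}\label{main}
Let $d\in\{3,4,5\}$. Denote by $\CMFI^\circ\subset\CMFI_d(d-1)$ and $\CMFB^\circ\subset\CMFB_{4d+2}(d-3)$ the loci of generated pairs.
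\begin{enumerate}
\item These loci are open and dense, and there is an isomorphism $\xi:\CMFI^\circ\to\CMFB^\circ$.
\item If $(X,F)=\xi(Y,E)$, then $\PP_Y(E)$ and $\PP_X(F)$ are small resolutions of the same normal quartic $M\subset\PP^5$ and differ by a flop. The functor $\D^b(Y)\to\D^b(X)$ given by pullback to $\PP_Y(E)\times_M\PP_X(F)$ and pushforward restricts to an equivalence $\CB_Y\to\CA_X$.
\item Pairs $(Y,E)\in\CMFI_d(d-1)$ and $(X,F)\in\CMFB_{4d+2}(d-3)$ are related if and only if both are generated and $(X,F)\cong\xi(Y,E)$.
\item For arbitrary $Y$ and $X$ one has $\CB_Y\cong\CA_X$ if and only if $(X,F)\cong\xi(Y,E)$ for some $E$ and $F$. Every $Y$ and every $X$ occurs in this correspondence.
\end{enumerate}
\end{theorem}

Passing to open subsets cannot be avoided by changing $k$ and $t$.

\begin{theorem}\label{negative}
Let $d\in\{4,5\}$ and let $k,t\ge0$ satisfy $2k-t=d+1$. Then some pair in $\CMFI_d(k)$ is not related to any pair in $\CMFB_{4d+2}(t)$. Conjecture~$\ref{conj}$ in its literal form holds if and only if $d=3$.
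\end{theorem}

These theorems are proved in Sections~\ref{sflop} and~\ref{sneg}. First we record the numerical coincidence behind them. For $k=d-1$ and $t=d-3$ the bundle $\CG$ has $c_2=n$ and $\chi(\CG)=6$ in both cases. Equip $\Pic P$ with the form $(D,D')=\zeta^2DD'$, and consider the lattice
$$
\Lambda=\{(x,y)\in\ZZ^2\ |\ x\equiv2y \bmod n\}\quad\text{with the quadratic form }2xy .
$$

\begin{lemma}\label{lattice}
For $k=d-1$ and $t=d-3$ both $\Pic\PP_Y(E)$ and $\Pic\PP_X(F)$ are isometric to $\Lambda$, with
$$
\zeta=(2,1),\qquad H_Y=(1,d),\qquad H_X=(2d+1,1).
$$
In particular $H_X+H_Y=(d+1)\zeta$. The lattice $\Lambda$ has no vectors of square $\pm2$, and its primitive isotropic vectors are $\pm(n,0)$ and $\pm(0,n)$.
\end{lemma}
\begin{proof}
By \eqref{numbers} the numbers $\zeta^4$, $\zeta^3H$, $\zeta^2H^2$ equal $4$, $2d+1$, $2d$ for $Y$, and $4$, $2d+3$, $4d+2$ for $X$. They agree with the products of the given vectors. A vector $(x,y)$ forms a basis of $\Lambda$ together with $\zeta$ if and only if $x-2y=\pm n$. This holds for $H_Y$ with the sign minus and for $H_X$ with the sign plus. If $xy=\pm1$ then $x-2y\in\{\pm1,\pm3\}$, which is not divisible by $n\ge5$. The last claim holds because $n$ is odd.
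\end{proof}

\section{The flop and the equivalence}\label{sflop}

\subsection{Sections of bundles on $X$}

We begin with an argument of Lazarsfeld \cite{L}. It uses Mukai's inequality $v^2\ge-2$ for the Mukai vector of a stable sheaf on a K3 surface \cite{Mu1}.

\begin{lemma}\label{k3}
Let $S$ be a K3 surface with $\Pic S=\ZZ H$ and $H^2=4d+2$. Let $\CG$ be a stable bundle with Mukai vector $(2,H,s)$, and $W\subset H^0(\CG)$ a subspace of dimension $h\ge3$. Then the cokernel of $W\otimes\CO_S\to\CG$ has finite length $l$, and
$$
(h-2)(h-s+l)\le 2d+2 .
$$
\end{lemma}
\begin{proof}
By stability a subsheaf of rank $1$ has at most one section, so the image has rank $2$. A globally generated torsion free sheaf with $c_1=0$ is trivial. As $h\ge3$, the image has $c_1=H$, so $l$ is finite.

The kernel $K$ is a vector bundle without sections, with Mukai vector $(h-2,-H,h-s+l)$. A reflexive subsheaf of $W\otimes\CO_S$ has nonpositive degree, and is trivial if the degree is zero. So every nonzero subsheaf of $K$ has $c_1\le-H$, and $K$ is stable. Mukai's inequality for $K$ is the claim.
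\end{proof}

\begin{proposition}\label{sections}
Let $(X,F)\in\CMFB_{4d+2}(t)$ with $t\ge0$. Put $s=d+1-t$ and assume that $h=h^0(F^*)\ge3$. Then $(h-2)(h-s)\le2d+2$. If moreover $(h-2)(h-s+2)>2d+2$, then the following holds.
\begin{enumerate}
\item The cokernel $\CQ$ of $H^0(F^*)\otimes\CO_X\to F^*$ is zero or is a line bundle on a line. In the second case $(h-2)(h-s+1)\le2d+2$.
\item Two general sections give an exact sequence $0\to\CO_X^2\to F^*\to\CO_S(A)\to0$, where $S$ is a smooth hyperplane section. We have
$$
A^2=2s-4,\qquad A\cdot H=n+s,\qquad h^0(A)=h-2,
$$
and the base scheme of $|A|$ is the support of $\CQ$.
\end{enumerate}
\end{proposition}
\begin{proof}
The restriction of $F^*$ to a smooth hyperplane section has Mukai vector $(2,H,s)$. Sections of $F^*$ restrict injectively, because $H^0(F)=0$. A very general hyperplane section has Picard group $\ZZ H$, and the restriction to it is stable by Maruyama's theorem \cite{Ma}. So Lemma~\ref{k3} gives the first inequality and $\dim\CQ\le1$.

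It follows that the restriction to any smooth hyperplane section with Picard group $\ZZ H$ is stable. Indeed, it is generically generated by sections, so a destabilizing torsion free quotient would be $\CO$, and then $c_2=0$. By Lemma~\ref{nl} such a hyperplane section passes through every point of $X$. Under the additional assumption the restriction of $\CQ$ to it has length at most $1$. Therefore $\CQ$ is a line bundle on a subscheme $N$ of embedding dimension at most $1$, whose one-dimensional part is empty or a line. If $N\ne\emptyset$ then $l=1$ occurs, which gives the inequality in (1).

The base scheme of $|\zeta|$ on $P$ is isomorphic to $N$. At each of its points the differentials of the sections span a space of dimension at least $3$. Since $\dim N\le1$, two general sections have independent differentials along the base scheme. By Bertini they cut out a smooth surface in $P$. As sections of $F^*$ they have no common zero, since vanishing at a point imposes four conditions on the pair outside $N$, and two conditions on $N$. So the surface maps isomorphically onto their degeneracy locus $S\in|H|$, and we obtain the sequence in (2) with $A=\zeta_{|S}$.

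The intersection numbers come from \eqref{numbers}. Since $H^1(\CO_X)=0$, we have $h^0(A)=h-2$ and the base scheme of $|A|$ is $N$. A complete linear system on a K3 surface has no base points outside its fixed components \cite{SD}. Hence $N$ has no isolated points.
\end{proof}

\begin{proposition}\label{xside}
Let $(X,F)\in\CMFB_{4d+2}(d-3)$. Then $h^0(F^*)=6$ and $H^1(F(-m))=0$ for $m\ge0$. If $d\le4$ the pair is generated. If $d=5$ the generated pairs are dense in the moduli space of such bundles on the given $X$.
\end{proposition}
\begin{proof}
Here $s=4$. On a very general hyperplane section $S$ the bundle $F^*_{|S}$ is stable with $\chi=6$ and $H^2=0$. By Lemma~\ref{k3} it has $h^0=6$ and $H^1=0$, and it is generated outside a finite set. So it is nef, and Kawamata--Viehweg vanishing on its projectivization gives $H^1(F^*(m)_{|S})=0$ for $m\ge1$. By Serre duality $H^1(F(-m)_{|S})=0$ for $m\ge0$. Descending induction on $m$ gives $H^1(F(-m))=0$ for $m\ge0$, and then $h^0(F^*)=6$. By Proposition~\ref{sections} the pair is generated, unless $d=5$ and $\CQ$ is supported on a line $L$.

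Let $d=5$ and suppose that a nonempty open subset of the moduli space contains no generated pair. Its dimension is at least $1-\chi(F,F)=4$. Together with a general pencil of sections these bundles form a family of dimension at least $12$. Dualizing the sequence of Proposition~\ref{sections} we get
$$
0\to F\to\CO_X^2\to\CO_S(H-A)\to0 .
$$
Since $H^0(F)=H^1(F)=0$, the second map is the evaluation of all sections. So the bundle and the pencil are determined by $(S,A)$, and the pairs $L\subset S$ also form a family of dimension at least $12$.

Lines on $X$ are parameterized by a curve, and hyperplanes through a line by $\PP^{11}$. Hence for some $L$ a very general $S\supset L$ occurs. By Lemma~\ref{nl} the space $\Pic S\otimes\QQ$ is spanned by $H$ and $L$. Their Gram determinant is $-45$, so this space has no nonzero isotropic vectors. But $H-A$ is such a vector, a contradiction.
\end{proof}

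\subsection{The quartic}

In this subsection and the next, $(V,\CG)$ is a point of $\CMFI^\circ$ or of $\CMFB^\circ$. Then $\zeta$ is base point free and big, so $H^{>0}(\CG)=0$ by Kawamata--Viehweg vanishing. In particular both loci are open, $h^0(\CG)=6$, and we have a morphism $\phi:P\to\PP^5$. By \eqref{inst} and Proposition~\ref{xside},
\begin{equation}\label{van}
H^0(\CG^*)=0,\qquad H^1(\CG^*(-m))=0\quad\text{for }m\ge0 .
\end{equation}

\begin{proposition}\label{quartic}
The morphism $\phi$ is a small contraction onto a normal quartic $M$, and it satisfies the assumptions of Theorem~$\ref{flop}$.
\end{proposition}
\begin{proof}
The projection $p$ embeds each fiber of $\phi$ into $V$. If a fiber contains a surface, with image $\Sigma\in|mH|$, then $\CG^*_{|\Sigma}$ has a nonzero section. This contradicts \eqref{van}.

Put $b=\zeta^3H$, an odd number. Suppose that $\phi$ contracts a prime divisor $\Delta$. Then $(\Delta,\zeta)=0$, so $\Delta$ is a nonzero integer multiple of $b\zeta-4H$ and $(\Delta,\Delta)\ne0$. Two general members of $|\zeta|$ intersect in a K3 surface, on which $\Delta$ cuts a nonempty reduced curve orthogonal to $\zeta$. This curve is an ADE configuration, so one of its components $R$ has $\Delta\cdot R\in\{-1,-2\}$. But $\zeta\cdot R=0$, so $\Delta\cdot R$ is divisible by $4$. Thus no divisor is contracted.

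As $\zeta^4=4$, either $\phi$ is birational onto a quartic or it has degree $2$ onto a quadric. In the second case the quadric contains the divisor $\phi_*H$ of odd degree $b$. So it has rank at most $4$ and contains a pencil of $3$-spaces. The pullback of this pencil is a class $(x,y)\in\Lambda$ with $x+2y=2$ and $xy\ge0$. There is no such class. So $\phi$ is birational onto a quartic $M$. Since $K_P=\phi^*K_M$, the conductor divisor is zero, and $M$ is normal with canonical singularities. The relative Picard number is $1$ because $\Pic M=\ZZ$.

Let $\mu$ be the multiplicity of $M$ at a point $z$. The fiber $\phi^{-1}(z)$ has codimension at least $3$, so the minimal log discrepancy of $M$ at $z$ is at least $3$. By inversion of adjunction \cite{EMY} it equals that of the pair $(\PP^5,M)$ at $z$, which is at most $5-\mu$. Hence $\mu\le2$.
\end{proof}

\subsection{The second projective bundle}

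Let $\psi:P^+\to M$ be the flop. We identify $\Pic P^+$ with $\Pic P=\Lambda$.

\begin{proposition}\label{second}
We have $P^+\cong\PP_{V'}(\CG'^*)$, where $(V',\CG')$ is a point of $\CMFB^\circ$ if $V=Y$, and of $\CMFI^\circ$ if $V=X$. The ample generator of $\Pic V'$ pulls back to $(d+1)\zeta-H$.
\end{proposition}
\begin{proof}
The nef cone of $P^+$ is spanned by $\zeta$ and a primitive class $H'=(x,y)$, and $H$, $H'$ lie on opposite sides of $\zeta$. The class $H'$ defines a $K$-negative extremal contraction $q:P^+\to V'$ of length at least $2$. By the Ionescu--Wi\'sniewski inequality \cite{W}, the dimensions of its exceptional locus and of a nontrivial fiber add up to at least $5$. So either $\dim V'\le3$, or $q$ contracts a prime divisor to a curve or a point.

\smallskip
{\sf Step 1: a hyperplane section.}
Let $T\subset P$ and $T^+\subset P^+$ be the preimages of a general hyperplane. They are smooth, isomorphic in codimension $1$, and have anticanonical class $\zeta$. The threefold $T$ is the blowup of $V$ in the zero locus $C$ of a section of $\CG$. By \eqref{van} the curve $C$ is connected, so it is an elliptic curve and $\Pic T^+=\Pic T=\Lambda$.

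The restriction of $q$ to $T^+$ contracts a curve. This is clear if $q$ has a fiber of dimension at least $2$, because $\zeta$ is $q$-ample. Otherwise the general fiber of $q$ is a rational curve of $\zeta$-degree $1$. Then $T^+\to V'$ is a birational morphism of normal varieties with different Picard numbers, so it is not finite. Thus $H'$ defines a $K$-negative extremal contraction $T^+\to V''$. By Kawamata--Viehweg vanishing $H^1(P^+,\CO(mH'-\zeta))=0$ for $m\ge0$, so $V''\to V'$ is a closed embedding.

\smallskip
{\sf Step 2: the type of $T^+\to V''$.}
We use Mori's classification \cite{Mo} and Lemma~\ref{lattice}. A conic bundle has base $\PP^2$, which gives $(H',H')=2$ and is impossible. For a del Pezzo fibration $H'$ is isotropic, and the degree $(H',\zeta)$ of a fiber equals $n$, as $2n>9$. Degree $7$ does not occur. In degree $9$ we have a $\PP^2$-bundle, with $-K^3=54\ne4$. In degree $5$ the threefold $T^+$ is rational and $d=3$, contrary to Theorem~\ref{jac}.

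So the contraction is divisorial. Its exceptional divisor $D$ has $(D,D)=-2$, unless it is the blowup of a smooth curve $C'$ of genus $g\ge1$ in a smooth threefold $V''$, in which case $(D,D)=2g-2$. Hence we are in the latter case. The threefold $V''$ is Fano of some index $i$, and $\zeta=iH'-D$. Therefore $\zeta$, $H'$ is a basis of $\Lambda$ and $2xy=-K_{V''}\cdot H'^2$. This gives
$$
x-2y=\pm n,\qquad x,y>0,\qquad xy\le11 .
$$

If $V=Y$ the sign is plus, which forces $y=1$ and $H'=H_X$. Then $2xy=4d+2>10$, so $i=1$, the threefold $V''$ has type $X_{4d+2}$, and $D=(n,0)$.

If $V=X$ the sign is minus, and $x$ is odd. As $x\ge3$ gives $xy\ge3(d+1)>11$, we have $H'=H_Y$. Now $D=(i-2,id-1)$ has nonnegative square, so $i\ge2$. Since $iH'^3=2d$, the only case with $i>2$ is a quadric with $d=3$, and it is excluded by Theorem~\ref{jac}. So $V''$ has type $Y_d$ and $D=(0,n)$.

In both cases $C'$ is an elliptic curve of degree $(H',D)=n$.

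\smallskip
{\sf Step 3: $q$ is not birational.}
The cohomology of a small resolution is the intersection cohomology of its base. This gives isomorphisms $H^3(P,\QQ)\cong H^3(P^+,\QQ)$ and $H^3(T,\QQ)\cong H^3(T^+,\QQ)$ compatible with restriction. The second one preserves the integral polarized Hodge structures \cite[\S4]{Ko}, so
$$
J(V)\times C\cong J(V'')\times C'
$$
as principally polarized abelian varieties. The decomposition into indecomposable factors is unique, so by Theorem~\ref{jac} this isomorphism takes $J(V)$ to $J(V'')$. The image of $H^3(P,\QQ)$ in $H^3(T,\QQ)$ is $H^3(V,\QQ)$. Hence the image of $H^3(P^+,\QQ)$ in
$$
H^3(T^+,\QQ)=H^3(V'',\QQ)\oplus H^1(C',\QQ)
$$
is the first summand.

Suppose that $q$ contracts a divisor $\Delta$. Then $\Delta\cap T^+=D$ and $q(\Delta)=C'$. Pull back $H^1(C',\QQ)$ to a resolution of $\Delta$ and apply the Gysin map to $P^+$. The resulting classes restrict on $T^+$ to the second summand, a contradiction.

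\smallskip
{\sf Step 4: the bundle.}
Now $\dim V'\le3$, so $V'=V''$. Put $\CG'=q_*\CO(\zeta)$. Since $q$ is extremal, every prime divisor which does not dominate $V'$ is a pullback, so $\CG'$ is reflexive. Pushing forward the restriction sequence of $T^+$ we get
$$
0\to\CO_{V'}\to\CG'\to I_{C'}(-K_{V'})\to0 .
$$
By reflexivity it does not split, so it is the extension \eqref{serre} and $\CG'$ is a vector bundle. The surjection $q^*\CG'\to\CO(\zeta)$ gives a birational morphism $P^+\to\PP_{V'}(\CG'^*)$ of smooth projective varieties with Picard number $2$. It is an isomorphism. As $\zeta$ is base point free, $\CG'$ is globally generated. Finally $H^0(\CG'(-1))=0$ because $\zeta^3(\zeta-H')<0$, so $\CG'$ is stable.
\end{proof}

\begin{corollary}\label{stacks}
The flop defines an isomorphism $\xi:\CMFI^\circ\to\CMFB^\circ$.
\end{corollary}
\begin{proof}
First we check that both stacks are smooth. Let $C$ be the elliptic curve of Step~1. A nonzero map $\CG_{|C}\to\CO_C$ would be surjective and would lift $C$ to a fiber of $\phi$. This is impossible because $R^1\phi_*\CO=0$. So $H^1(\CG_{|C})=0$, and hence $H^2(\CG\otimes I_C)=0$. Also $H^2(\CG^*)=H^1(\CG^*)^*=0$. Tensoring \eqref{serre} by $\CG^*$ we get $\Ext^2(\CG,\CG)=0$. Since $H^2(T_V)=0$ as well, the pair is unobstructed.

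It is therefore enough to perform the construction functorially for families $\CP\to\CV\to B$ over smooth bases. \'Etale locally on $B$ the classes $\zeta$ and $H'=(d+1)\zeta-H$ are given by line bundles. For $a,b\ge0$ and any fiber $P$ we have
$$
h^0(P,\CO(a\zeta+bH'))=h^0(P^+,\CO(a\zeta+bH'))=\chi(P^+,\CO(a\zeta+bH')),
$$
and by Proposition~\ref{second} this number does not depend on the fiber. By Grauert's theorem the direct images $R_{a,b}$ of these line bundles on $B$ are locally free and commute with base change. So this bigraded algebra defines a flat family
$$
\CP^+=\Proj_B\textstyle\bigoplus_m R_{m,m}\ \longrightarrow\ \CV'=\Proj_B\bigoplus_m R_{0,m}
$$
with fibers $P^+\to V'$. It does not depend on the choice of the line bundles and commutes with base change. The families $\CP$ and $\CP^+$ agree outside closed subsets of codimension at least $2$ in each fiber. So corresponding line bundles on them have the same direct images, and the same construction applied to $\CP^+$ returns $\CP$.
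\end{proof}

\subsection{The equivalence}

Let $(X,F)=\xi(Y,E)$. Now $\CG=E(1)$, the projections are $p:P\to Y$ and $q:P^+\to X$, and $W=H^0(\CG)=H^0(F^*)$. Put $Z=P\times_MP^+$ and let $\pi:Z\to Y\times X$ be the projection. Consider the functors
$$
\Phi_a(-)=Rq_*\big(\Theta(p^*(-))\otimes\CO(a\zeta)\big):\D^b(Y)\to\D^b(X),
$$
with kernels $R\pi_*\CO_Z(a\zeta)$. The functor in Theorem~\ref{main} is $\Phi_0$.

Points $y\in Y$ and $x\in X$ give lines $\ell_y,\ell_x\subset M$, and the maps from $Y$ and $X$ to the Grassmannian of lines are finite. The fiber of $Z$ over $x$ is $Z_x=\phi^{-1}(\ell_x)$. Let $X^\circ$ be the set of $x$ such that $\ell_x$ is not contained in the singular locus of $M$. This locus has dimension at most $1$, so $X\setminus X^\circ$ is finite, and $Z_x$ is a curve for $x\in X^\circ$. For general $x$ the line $\ell_x$ misses the singular locus, and $Z_x$ is a smooth rational curve with $H_Y\cdot Z_x=d+1$ by Proposition~\ref{second}. The same holds with $X$ and $Y$ interchanged.

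We will use the following remark. Let $f$ be a proper morphism with fibers of dimension at most $1$ and $Rf_*\CO=\CO$, and let $N$ be a reduced closed subscheme of its target. Then $Rf_*\CO_{f^{-1}(N)}=\CO_N$. Indeed, locally on the target the ideal of $f^{-1}(N)$ is a quotient of a free sheaf, so its $R^1f_*$ vanishes. Applying this to $\phi$ and $\ell_x$, and to $\phi\times\mathrm{id}_{P^+}$ and the graph of $\psi$, we get
\begin{equation}\label{push}
R\phi_*\CO_{Z_x}=\CO_{\ell_x},\qquad \Theta(\CO_P)=\CO_{P^+}.
\end{equation}

Let $\CK=\Ker(W\otimes\CO_X\to F^*)$, the rank $4$ bundle of equations of the lines $\ell_x$. Evaluation gives a map $\alpha:\CO_Y\boxtimes\CK\to\CG\boxtimes\CO_X$.

\begin{proposition}\label{resolution}
We have $R^1\pi_*\CO_Z(\zeta)=0$, and there is an exact sequence
\begin{equation}\label{res}
0\to\CO_Y(-1)\boxtimes\CU\to\CO_Y\boxtimes\CK\xrightarrow{\ \alpha\ }\CG\boxtimes\CO_X\to\pi_*\CO_Z(\zeta)\to0 .
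\end{equation}
For $x\in X^\circ$ the restriction $\alpha_x$ of $\alpha$ to $Y\times\{x\}$ has kernel $\CO_Y(-1)^2$.
\end{proposition}
\begin{proof}
The scheme $Z\subset P\times X$ is the zero locus of $\CK\to\CO(\zeta)$. So it is the projective spectrum of the symmetric algebra of $\CC=\Coker\alpha$. In particular the support of $\CC$ has codimension $2$. For general $x$ or $y$, the restriction of $\CC$ to $Y\times\{x\}$ or to $\{y\}\times X$ is a line bundle on a smooth curve of degree $d+1$.

For $x\in X^\circ$ the sheaf $\CN_x=\Ker\alpha_x$ is reflexive of rank $2$ with $c_1=-2H$, and it has no sections. So $\CN_x(1)$ is semistable of degree $0$. Since $\ch_2(\CG)\cdot H=1$, for general $x$ we have $\ch_2(\CN_x)\cdot H=(d+1)-1=d$, that is $\ch_2(\CN_x(1))\cdot H=0$. A semistable reflexive sheaf with these invariants is an extension of flat bundles \cite[Theorem 2]{Si}. Since $Y$ is simply connected and $H^1(\CO_Y)=0$, the sheaf $\CN_x(1)$ is trivial.

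Now $H^0(\CN_x(1))$ is the kernel of $\CK_x\otimes H^0(\CO_Y(1))\to H^0(\CG(1))$, so by semicontinuity it has dimension at least $2$ for all $x$. Two independent sections of a semistable reflexive sheaf of rank $2$ and degree $0$ trivialize it. Hence $\CN_x\cong\CO_Y(-1)^2$ for all $x\in X^\circ$. The spaces $H^0(\CN_x(1))$ form a bundle $U^\circ$ of rank $2$ on $X^\circ$, and $\CO_Y(-1)\boxtimes U^\circ\to\Ker\alpha$ is an isomorphism outside the support of $\CC$.

Let $U$ be the kernel of the restriction of $\alpha$ to $\{y\}\times X$ for a general $y$. It is a vector bundle, since the cokernel has projective dimension $2$, and it agrees with $U^\circ$ outside a subset of codimension $2$. By reflexivity $\Ker\alpha\cong\CO_Y(-1)\boxtimes U$ on all of $Y\times X$. We have $c_1(U)=-H$ and $H^0(U)\subset H^0(\CK)=0$, so $U$ is stable. Further,
$$
\ch_2(U)\cdot H=(d+1)-\ch_2(F^*)\cdot H=d-1,
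$$
which means $c_2(U)=d+2$. By Theorem~\ref{mukai} we have $U\cong\CU$.

It remains to identify $\CC$. On $P\times X$ the sheaf $I_Z(\zeta)$ is a quotient of the pullback of $\CK$, and $\CO_Z(\zeta)$ is a quotient of $\CO(\zeta)$. So both have zero first direct image on $Y\times X$, and the natural map $\CC\to\pi_*\CO_Z(\zeta)$ is surjective. It is an isomorphism outside the locus $\ell_x=\ell_y$, which has codimension at least $3$. But $\CC$ has projective dimension at most $2$, so it has no associated points of codimension at least $3$. Hence the map is injective.
\end{proof}

Let $\CR=\Ker(H^0(\CO_Y(1))\otimes\CO_Y\to\CO_Y(1))$. Then
\begin{equation}\label{R}
\D^b(Y)=\langle\CB_Y,\CR,\CO_Y\rangle,\qquad H^\bullet(\CR)=0,\qquad H^\bullet(\CR(-1))=\C[-1].
\end{equation}

\begin{lemma}\label{kill}
We have $\Phi_0(\CR)=0$.
\end{lemma}
\begin{proof}
Let $x\in X^\circ$. The exact sequence
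$$
0\to\CO_Y(-1)^2\to\CO_Y^4\xrightarrow{\ \alpha_x\ }\CG\to\CC_x\to0
$$
shows that $\CC_x$ is pure of dimension $1$ and multiplicity $d+1$. As $Z_x$ is a curve, outside a finite subset of $Y$ the projection $p$ embeds $Z_x$ and $\CC_x$ is a line bundle on its image. So $H_Y$ has degree $d+1$ on $Z_x$. By \eqref{push} the class $\zeta$ has degree $1$ on $Z_x$ and $H^\bullet(\CO_{Z_x})=\C$. Thus the Hilbert polynomial of $Z_x$ is constant, and $Z$ is flat over $X^\circ$. Moreover, the globally generated line bundle $\CO_{Z_x}(H_Y)$ has $H^1=0$ and $h^0=d+2$.

Suppose that $\lambda\in H^0(\CO_Y(1))$ vanishes on $Z_x$. By purity it annihilates $\CC_x$, so the multiplication map $\lambda:E\to\CG$ factors through the image of $\alpha_x$. There are no nonzero maps from $E$ to this image, because $\Hom(E,\CO_Y)=H^0(E)=0$ and $\Ext^1(E,\CO_Y(-1))=H^1(E(-1))=0$. So $\lambda=0$. Since $h^0(\CO_Y(1))=d+2$, the restriction $H^0(\CO_Y(1))\to H^0(\CO_{Z_x}(H_Y))$ is an isomorphism. This means that $H^\bullet(Z_x,p^*\CR)=0$.

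By base change $\Phi_0(\CR)$ is supported on the finite set $X\setminus X^\circ$. On the other hand $\Theta$ is an equivalence which takes $\CO$ to $\CO$, so $H^\bullet(X,\Phi_0(\CR))=H^\bullet(Y,\CR)=0$. An object with finite support and no cohomology is zero.
\end{proof}

\begin{proposition}\label{equivalence}
The functor $\Phi_0$ induces an equivalence $\CB_Y\to\CA_X$.
\end{proposition}
\begin{proof}
We omit $p^*$ from the notation. The projective bundle formula and \eqref{R} give
$$
\D^b(P)=\langle\CB_Y(\zeta),\CR(\zeta),\CO(\zeta),\CB_Y(2\zeta),\CR(2\zeta),\CO(2\zeta)\rangle .
$$
Move $\CO(2\zeta)$ to the far left, where it becomes $\CO$ because $K_P=-2\zeta$. Mutate $\CB_Y(\zeta)$ to the left through $\CO$, and $\CB_Y(2\zeta)$ through $\CO(\zeta)$. They become $\CB'=\LL_\CO(\CB_Y(\zeta))$ and $\CB'(\zeta)$, where $\LL$ denotes the left mutation. Finally move $\CB'$ to the far right. We obtain
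$$
\D^b(P)=\langle\CT,\CT(\zeta)\rangle,\qquad \CT=\langle\CO,\CR(\zeta),\CB'(\zeta)\rangle .
$$

We claim that $\Theta(\CT)\subset q^*\D^b(X)$. The functor $\Theta$ commutes with the twist by $\zeta$, and an object $G(\zeta)$ lies in $q^*\D^b(X)$ if and only if $Rq_*G=0$. So for the first two components the claim follows from \eqref{push} and Lemma~\ref{kill}. For $G\in\CB_Y$ we have $H^\bullet(G)=H^\bullet(G(-1))=0$, so \eqref{res} gives $\Phi_1(G)\in\langle\CO_X\rangle$. Therefore
$$
Rq_*\Theta(\LL_\CO(G(\zeta)))=\LL_{\CO_X}\Phi_1(G)=0,
$$
which proves the claim. Since $\D^b(P^+)=\langle q^*\D^b(X),q^*\D^b(X)(\zeta)\rangle$, the inclusion is an equality. Thus
$$
\D^b(X)=\langle\CO_X,\Phi_1(\CR),\Psi(\CB_Y)\rangle,
$$
where the fully faithful functor $\Psi$ is defined by $\Theta(\LL_\CO(G(\zeta)))=q^*\Psi(G)(-\zeta)$. Twist this equality by $-\zeta$ and apply $Rq_*$. As $Rq_*\CO(-\zeta)=0$ and $Rq_*\CO(-2\zeta)=\omega_X[-1]$, we get
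$$
\Phi_0(G)\cong\Psi(G)\otimes\omega_X[-1]
$$
functorially in $G\in\CB_Y$.

By \eqref{res} and \eqref{R} there is a distinguished triangle $H^\bullet(\CR\otimes\CG)\otimes\CO_X\to\Phi_1(\CR)\to\CU[1]$. Hence $\langle\CO_X,\Phi_1(\CR)\rangle=\langle\CU,\CO_X\rangle$. Moving $\Psi(\CB_Y)$ to the far left we conclude that $\D^b(X)=\langle\Phi_0(\CB_Y),\CU,\CO_X\rangle$.
\end{proof}

\subsection{Related pairs}

The next lemma is a version of the Noether--Fano argument.

\begin{lemma}\label{rigid}
Let $P_1$, $P_2$ be smooth projective fourfolds with $K_{P_i}=-2\zeta_i$, where $\zeta_1$ is base point free. Let $\theta:P_1\dashrightarrow P_2$ be a birational map which takes $|\zeta_1|$ to the mobile part of $|\zeta_2|$. Then $\theta^{-1}$ contracts no divisors, and the base locus of $|\zeta_2|$ has codimension at least $3$. In particular, if the Picard numbers are equal then $\theta$ is an isomorphism in codimension $1$.
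\end{lemma}
\begin{proof}
On a common resolution $\widetilde P$ we have $\zeta_2\sim\zeta_1+N$, where $N$ is the fixed part. Hence $K_{\widetilde P/P_2}\sim K_{\widetilde P/P_1}+2N$. Both sides are effective and the left side is exceptional over $P_2$, so they are equal. Thus every divisor exceptional over $P_1$ is exceptional over $P_2$, and every component of $N$ has discrepancy at least $2$ over $P_2$. This holds for all $\widetilde P$, so the base locus has no components of codimension $1$ or $2$.
\end{proof}

\begin{proposition}\label{related}
If $(Y,E)\in\CMFI_d(d-1)$ and $(X,F)\in\CMFB_{4d+2}(d-3)$ are related, then both are generated and $(X,F)\cong\xi(Y,E)$.
\end{proposition}
\begin{proof}
Assume first that one of the pairs is generated. Let $P$ be its projectivization and $P'$ the other one. By Lemma~\ref{rigid} they are isomorphic in codimension $1$. By Proposition~\ref{second} the effective cone of $P$ is spanned by $H$ and $H'$, so it is the union of the nef cones of $P$ and $P^+$. A general ample class on $P'$ is then ample on one of these, so $P'\cong P$ or $P'\cong P^+$. Each of them has only one $K$-negative extremal contraction, and $X\not\cong Y$. Hence $P'\cong P^+$ as $\PP^1$-bundles, as required.

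By Proposition~\ref{xside} it remains to exclude the case where $d=5$ and $(X,F)$ is not generated. Then the base scheme of $|\zeta|$ on $\PP_X(F)$ is a section over a line $L$. Let $P_1$ be its blowup and $\zeta_1$ the mobile part of $\zeta$ on $P_1$. This class is base point free and $K_{P_1}=-2\zeta_1$. Two general members of $|\zeta_1|$ intersect in the surface $S$ of Proposition~\ref{sections}, and $\zeta_{1|S}=A-L$ has $h^0=4$.

By \cite{SD} either $(A-L)^2=4$, or $A-L$ is three times an elliptic curve, necessarily of degree $4$. In the second case \eqref{serre} gives a stable bundle on $X$ with $c_2=4$. Its restriction to a very general hyperplane section is stable with Mukai vector $(2,H,9)$, contrary to Mukai's inequality. So $(A-L)^2=4$, that is $A\cdot L=-1$. Restriction to $S$ identifies $\Pic P_1$ with the lattice spanned by $H,A,L$, whose discriminant is
$$
\det\begin{pmatrix}22&13&1\\13&4&-1\\1&-1&-2\end{pmatrix}=110 .
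$$

Apply Lemma~\ref{rigid} to $P_2=\PP_Y(E)$. The map $\theta$ contracts exactly one prime divisor $R$. The pullbacks of $H_Y$ and $\zeta_2$ form together with $R$ a basis of $\Pic P_1$, and $\zeta_2=\zeta_1+mR$, where $2m>0$ is the discrepancy of $R$. Two general members of $|\zeta_2|$ intersect in an integral surface with trivial dualizing sheaf, birational to $S$. The minimal resolution of its normalization has effective anticanonical class and Kodaira dimension $0$, so it is $S$. Thus $\theta$ induces a morphism from $S$ onto this surface, and on $S$ we have $H_Y^2=10$, $H_Y\zeta_2=11$, $\zeta_2^2=4$.

On $S$ put $\delta=\zeta_1R\ge0$, $e=H_YR\ge0$ and $R^2=-2r$. From $\zeta_1^2=\zeta_2^2$ we get $\delta=mr$ and $\zeta_2R=-\delta$. Computing the discriminant in the new basis we find
$$
81r-uv=55,\qquad\text{where}\quad u=\delta+2e,\quad v=5\delta+e=5u-9e,\quad 0<r\le\delta .
$$
Since $5r\le v$, we have $u\le16$. Modulo $9$ the equation gives $u\equiv\pm4$. So $u=4,5,13$ or $14$, and then $v\equiv47,70,2$ or $25$ modulo $81$, respectively. As $v\le5u$, only $(u,v)=(13,2)$ and $(14,25)$ remain. They give $(\delta,r)=(-1,1)$ and $(4,5)$, contrary to $r\le\delta$.
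\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
The isomorphism $\xi$ is given by Corollary~\ref{stacks}, and $\CMFB^\circ$ is dense by Proposition~\ref{xside}. For $d=3$ every instanton of charge $2$ has $\chi(E)=0$, so $E(1)$ is $0$-regular by \eqref{inst} and stability, hence globally generated. For $d=4,5$ the density of $\CMFI^\circ$ follows from Theorem~\ref{exist} and Lemma~\ref{irreducible}. This proves (1). Part (2) follows from Propositions~\ref{quartic}, \ref{second} and~\ref{equivalence}, and part (3) from (2) and Proposition~\ref{related}.

By Theorem~\ref{exist} every $Y$ and every $X$ is a member of a generated pair. Suppose that $\CB_Y\cong\CA_X$. Choose $F$ with $(X,F)\in\CMFB^\circ$ and put $(Y',E)=\xi^{-1}(X,F)$. Then $\CB_{Y'}\cong\CA_X\cong\CB_Y$, so $Y'\cong Y$ by Theorem~\ref{jac}. Together with (2) this proves (4).
\end{proof}

\section{Instantons without partners}\label{sneg}

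In this section $d=4$ or $d=5$. The condition $2k-t=d+1$ says that $\chi(E(1))=\chi(F^*)$. We construct instantons for which $E(1)$ is not globally generated or has too many sections.

\begin{lemma}\label{ex1}
For every $k\ge3$ there is an instanton $E$ of charge $k$ on $Y$ with $h^0(E(1))\ge d$.
\end{lemma}
\begin{proof}
Let $y_1,y_2$ be general points of $Y$. They lie on a smooth conic $C_1\subset Y$. A general hyperplane section $\Sigma$ through $y_1,y_2$ is a del Pezzo surface which meets $C_1$ transversally, and $y_1,y_2$ is a general pair of its points. For every $a\ge3$ there is a smooth rational curve $C_2\subset\Sigma$ of degree $a$ through such a pair. Indeed, map $\Sigma$ birationally onto $\PP^1\times\PP^1$ or onto the Hirzebruch surface $\mathbb F_1$, according to the parity of $a$, and take a section of the ruling with self-intersection $a-2$.

Take $a=d+k-2$. Then $C=C_1\cup C_2$ is a nodal curve of degree $d+k$ with $\omega_C\cong\CO_C$. Since $a>d$, the only hyperplane section containing $C_2$ is $\Sigma$, so $C$ lies in no hyperplane. The unions of $\Sigma$ with hyperplanes through $C_1$ give $h^0(I_C(2))\ge d-1$. It remains to apply \eqref{serre}.
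\end{proof}

\begin{lemma}\label{ex2}
For $k=d-1$ and for $k=d$ there is a pair $(Y,E)\in\CMFI_d(k)$ which is not generated and has $h^0(E(1))\ge2d+1-k$.
\end{lemma}
\begin{proof}
We use the inverse of the projection from a line, see \cite{IP}. Let $Y'$ be $\PP^3$ for $d=4$ and a smooth quadric threefold for $d=5$. Let $Q\subset Y'$ be a smooth quadric surface and $\Gamma\subset Q$ a smooth curve of bidegree $(6-d,7-d)$. The hypersurfaces of degree $7-d$ through $\Gamma$ map the blowup of $\Gamma$ onto a threefold $Y$ of type $Y_d$. This map blows down $Q$ along a ruling to a line $L$.

Choose an elliptic normal curve $C'\subset Y'$ of degree $d$, and take $C'$ and $Q$ general. They meet transversally in $8$ points for $d=4$, any seven of which are general on $Q$, and in $5$ points for $d=5$. No two of the points lie on a ruling. Choose $\Gamma$ passing through all but exactly $k$ of them. This is possible, since $\Gamma$ has to contain at most five general points for $d=4$ and at most one point for $d=5$.

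The image $C\subset Y$ of $C'$ is a smooth elliptic curve of degree $d+k$ meeting $L$ in $k$ points. It lies in no hyperplane. Indeed, let a hypersurface of degree $7-d$ in $Y'$ contain $\Gamma\cup C'$. If it does not contain $Q$, it cuts on $Q$ the curve $\Gamma$ and a ruling through the $k$ remaining points. If it contains $Q$, the residual hyperplane contains $C'$. Both cases are impossible.

So \eqref{serre} gives an instanton $E$ of charge $k$. As $k\ge3$, every quadric through $C$ contains $L$, so $E(1)$ is not globally generated. The values of quadrics at the $k$ points of $C\cap L$ span a space of dimension $3$. Hence the image of $H^0(\CO_Y(2))$ in $H^0(\CO_C(2))$ has codimension at least $k-3$. These spaces have dimensions $4d+3$ and $2d+2k$, so $h^0(I_C(2))\ge2d-k$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{negative}$]
Since $t\ge0$, either $k\ge d-1$ or $(d,k,t)=(5,3,0)$.

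If $k=d-1$, take the pair of Lemma~\ref{ex2} and apply Proposition~\ref{related}.

If $(d,k,t)=(5,3,0)$, take a generated pair $(Y,E)$, which exists by Theorem~\ref{exist}. A related pair would be $(X,\CU)$, which is also generated. By Lemma~\ref{rigid} the projectivizations would be isomorphic in codimension $1$, and the linear function $D\mapsto\zeta^3D$ would be preserved. By \eqref{numbers} its values on the basis $\zeta,H$ are $8,12$ for $\PP_Y(E)$ and $8,15$ for $\PP_X(\CU)$. So its image is $4\ZZ$ in one case and $\ZZ$ in the other, a contradiction.

For $k\ge d$ we compare $h^0(E(1))$ with $h=h^0(F^*)$. We use Proposition~\ref{sections}, where now $s=2d+2-2k$.

Let $k=d$, so that $s=2$ and $h\le5$. If $d=4$ and $h=5$, we get a base point free class $A$ on a K3 surface with $A^2=0$ and $h^0(A)=3$. It is twice an elliptic curve, contrary to $A\cdot H=9$. So $h\le d$ for all $(X,F)$, while Lemma~\ref{ex2} gives $h^0(E(1))\ge d+1$.

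Let $k>d$, so that $s\le0$ and $h\le4$. If $d=4$ and $h=4$, then $s=0$, because $s$ is even. We get a class $A$ with $A^2=-4$ which is either base point free or the sum of a base point free class and a line. But such a class has square at least $-2$. So $h\le d-1$ for all $(X,F)$, while Lemma~\ref{ex1} gives $h^0(E(1))\ge d$.

Thus Conjecture~\ref{conj} fails for $d=4,5$. For $d=1,2$ it fails because the categories are not equivalent, see \cite{Z,BP} and \cite[\S1.2]{KS}. For $d=3$ and $(k,t)=(2,0)$ all pairs are generated, and Theorem~\ref{main} recovers the result of \cite{K1}.
\end{proof}

\section{Appendix. Hyperplane sections and moduli of instantons}

Here we prove the two auxiliary results used above.

\begin{lemma}\label{nl}
Every point of $X$ lies on a smooth hyperplane section with Picard group $\ZZ H$. A very general hyperplane section containing a given line on $X$ has Picard number $2$.
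\end{lemma}
\begin{proof}
Let $\Pi$ be the space of hyperplanes through a point $x$. The threefold $X$ is an intersection of quadrics and contains finitely many lines through $x$, see \cite{IP}. The projection from $x$ is an injective immersion away from $x$ and these lines. Sections in $\Pi$ which are singular at $x$ or at a point of such a line form a subset of codimension at least $2$. So the only divisorial component of the discriminant in $\Pi$ is the dual variety of the image of the projection. It is irreducible, and by biduality its general point is a section with one ordinary double point.

Hence a general pencil in $\Pi$ is a Lefschetz pencil whose vanishing cycles are conjugate up to sign. The usual proof of the Noether--Lefschetz theorem \cite[Chapter 3]{Vo} now applies. The monodromy acts irreducibly on the vanishing cohomology, which contains $H^{2,0}$, so a very general section in $\Pi$ has Picard number $1$. The class $H$ is primitive by the Lefschetz hyperplane theorem.

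The projection from a line $L$ is a small contraction of the blowup of $L$ onto a normal anticanonically embedded threefold $\overline X$, see \cite[\S4.3]{IP}. A general hyperplane section of $X$ through $L$ is isomorphic to a general hyperplane section of $\overline X$. Since $\omega_{\overline X}(1)$ is globally generated, the theorem of Ravindra and Srinivas \cite{RS} says that a very general such section has the same divisor class group as $\overline X$. This group is $\ZZ^2$.
\end{proof}

\begin{lemma}\label{irreducible}
For $d=4,5$ the moduli space of instantons of charge $d-1$ on $Y$ is irreducible.
\end{lemma}
\begin{proof}
Let $d=4$. Let $\Gamma$ be the genus $2$ curve associated with $Y$ and $\tau$ its hyperelliptic involution. By \cite[Theorem 5.10]{K3} the moduli space embeds into the moduli space of simple bundles $\CN$ on $\Gamma$ of rank $3$ and degree $0$ with $\tau^*\CN^*\cong\CN$. Such a bundle is stable. Otherwise, by the symmetry, it has a line subbundle $\CL$ of nonnegative degree and a quotient $\tau^*\CL^{-1}$. Then a nonzero section of $\CL\otimes\tau^*\CL=\omega_\Gamma^{\deg\CL}$ gives an endomorphism of rank $1$.

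The moduli space of semistable bundles of rank $3$ with trivial determinant is a double cover of $\PP^8$ with involution $\CN\mapsto\tau^*\CN^*$. Its branch divisor is dual to the Coble cubic \cite{O}, hence irreducible of dimension $7$. Line bundles of degree $0$ are fixed by the same operation. So the bundles $\CN$ as above form an irreducible variety of dimension $9$. Every component of the moduli space of instantons has dimension at least $1-\chi(E,E)=9$, so there is only one.

Let $d=5$. Then $Y\subset\Gr(2,W_5)$ is given by a $3$-dimensional space $A\subset\Lambda^2W_5^*$ whose nonzero elements have rank $4$. The kernel of $a\in A$ is spanned by $\kappa(a)=a\wedge a\in\Lambda^4W_5^*\cong W_5$, and $\kappa$ embeds $\PP(A)$ as a projected Veronese surface spanning $\PP(W_5)$. An element of $A\otimes S^2(\C^4)^*$ is a skew form on $W_5\otimes\C^4$. By \cite[Section 4]{K3} instantons of charge $4$ are parameterized by an open subset of the set of such forms of rank $18$, hence of the hypersurface $\Pf=0$. So it is enough to check that this Pfaffian, of degree $10$, is irreducible.

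Realize $\C^4$ as the hyperplane $\sum z_i=0$ in $\C^5$ and restrict to the linear subspace of forms $\sum a_i\otimes z_i^2$. If all $a_i$ are nonzero, such a form is the pullback of a nondegenerate form under the map
$$
W_5\otimes\C^4\to\bigoplus_{i=1}^5 W_5/\Ker a_i
$$
of $20$-dimensional spaces. So it is degenerate if and only if the polynomial $f=\det(\kappa(a_1),\dots,\kappa(a_5))$, also of degree $10$, vanishes.

If four of the $a_i$ are fixed and general, $f$ defines a general hyperplane section of the Veronese surface, which is a smooth conic in $\PP(A)$. So in a factorization $f=f_1f_2$ each vector variable $a_i$ occurs in only one factor. If $a_i$ occurs in $f_1$ and $a_j$ in $f_2$, then $f_1f_2$ does not vanish identically for $a_i=a_j$, whereas $f$ does. Hence $f$ is irreducible. The restriction of the Pfaffian is therefore a nonzero multiple of $f$, and the Pfaffian is irreducible.
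\end{proof}

\begin{thebibliography}{BMMS}

\bibitem[BKM]{BKM} A.~Bayer, A.~Kuznetsov, E.~Macr\`i, {\em Mukai bundles on Fano threefolds}, arXiv:2402.07154.

\bibitem[BP]{BP} A.~Bayer, A.~Perry, {\em Kuznetsov's Fano threefold conjecture via K3 categories and enhanced group actions}, J. Reine Angew. Math. 800 (2023).

\bibitem[B]{B} A.~Beauville, {\em Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).

\bibitem[BMMS]{BMMS} M.~Bernardara, E.~Macr\`i, S.~Mehrotra, P.~Stellari, {\em A categorical invariant for cubic threefolds}, Adv. Math. 229 (2012).

\bibitem[BB]{BB} A.~Bodzenta, A.~Bondal, {\em Flops and spherical functors}, Compos. Math. 158 (2022), arXiv:1511.00665.

\bibitem[BO]{BO} A.~Bondal, D.~Orlov, {\em Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[CG]{CG} H.~Clemens, P.~Griffiths, {\em The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972).

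\bibitem[CM]{CM} J.~Cutrone, N.~Marshburn, {\em Towards the classification of weak Fano threefolds with $\rho=2$}, Cent. Eur. J. Math. 11 (2013).

\bibitem[EMY]{EMY} L.~Ein, M.~Musta\c{t}\u{a}, T.~Yasuda, {\em Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. 153 (2003).

\bibitem[FHI1]{FHI1} T.~Fukuoka, W.~Hara, D.~Ishikawa, {\em Classification of rank two weak Fano bundles on del Pezzo threefolds of degree four}, Math. Z. 301 (2022).

\bibitem[FHI2]{FHI2} T.~Fukuoka, W.~Hara, D.~Ishikawa, {\em Rank two weak Fano bundles on del Pezzo threefolds of degree five}, arXiv:2105.10768.

\bibitem[FHI3]{FHI3} T.~Fukuoka, W.~Hara, D.~Ishikawa, {\em Rank two weak Fano bundles on Fano threefolds of Picard rank one}, arXiv:2505.03263.

\bibitem[IP]{IP} V.~Iskovskikh, Yu.~Prokhorov, {\em Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[Ko]{Ko} J.~Koll\'ar, {\em Flops}, Nagoya Math. J. 113 (1989).

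\bibitem[K1]{K1} A.~Kuznetsov, {\em Derived categories of cubic and $V_{14}$ threefolds}, Proc. Steklov Inst. Math. 246 (2004), arXiv:math/0303037.

\bibitem[K2]{K2} A.~Kuznetsov, {\em Derived categories of Fano threefolds}, Proc. Steklov Inst. Math. 264 (2009), arXiv:0809.0225.

\bibitem[K3]{K3} A.~Kuznetsov, {\em Instanton bundles on Fano threefolds}, Cent. Eur. J. Math. 10 (2012), arXiv:1203.3975.

\bibitem[KPS]{KPS} A.~Kuznetsov, Yu.~Prokhorov, C.~Shramov, {\em Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. 13 (2018).

\bibitem[KS]{KS} A.~Kuznetsov, E.~Shinder, {\em Derived categories of Fano threefolds and degenerations}, Invent. Math. 239 (2025), arXiv:2305.17213.

\bibitem[L]{L} R.~Lazarsfeld, {\em Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem[Ma]{Ma} M.~Maruyama, {\em Boundedness of semi-stable sheaves of small ranks}, Nagoya Math. J. 78 (1980).

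\bibitem[Mo]{Mo} S.~Mori, {\em Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982).

\bibitem[Mu1]{Mu1} S.~Mukai, {\em Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[Mu2]{Mu2} S.~Mukai, {\em Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. USA 86 (1989).

\bibitem[O]{O} A.~Ortega, {\em On the moduli space of rank 3 vector bundles on a genus 2 curve and the Coble cubic}, J. Algebraic Geom. 14 (2005).

\bibitem[RS]{RS} G.~V.~Ravindra, V.~Srinivas, {\em The Noether--Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009).

\bibitem[SD]{SD} B.~Saint-Donat, {\em Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[Si]{Si} C.~Simpson, {\em Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem[T]{T} K.~Takeuchi, {\em Some birational maps of Fano 3-folds}, Compositio Math. 71 (1989).

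\bibitem[VdB]{VdB} M.~Van den Bergh, {\em Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

\bibitem[Vo]{Vo} C.~Voisin, {\em Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\bibitem[W]{W} J.~Wi\'sniewski, {\em On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991).

\bibitem[Z]{Z} S.~Zhang, {\em Bridgeland moduli spaces for Gushel--Mukai threefolds and Kuznetsov's Fano threefold conjecture}, arXiv:2012.12193.

\end{thebibliography}

\end{document}
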